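# Hypocoercivity by velocity reversal: a short proof of the Dolbeault–Mouhot–Schmeiser theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of exponential convergence to equilibrium for the linear relaxation equation with a confining potential. We obtain the full conclusion of Dolbeault, Mouhot and Schmeiser: an explicit rate and a prefactor arbitrarily close to 1. Velocity reversal bounds the norm of a solution by the norm of its time integral, and the time integral solves a stationary equation. No modified entropy, auxiliary resolvent or space-time Poincaré inequality is needed. The same argument proves their fast diffusion theorem in the sharp range of exponents.

## 1. Results and background

Let $F>0$ be a probability density on $\mathbb R^d\times\mathbb R^d$, $d\ge1$, that depends only on $|v|^2/2+V(x)$. Put $\rho=\int F\,dv$ and consider

$$
\partial_tf+Tf=\frac F\rho\int f\,dv-f,\qquad T=v\cdot\nabla_x-\nabla V\cdot\nabla_v,
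$$

with $f_0\in L^2(F^{-1}dx\,dv)$ of mass one.

We work with $h=f/F-1$ in the real space $L^2(F\,dx\,dv)$, with norm $\|\cdot\|$ and scalar product $\langle\cdot,\cdot\rangle$. Thus $\|h\|$ is exactly the norm of $f-F$ used in [1]. Set

$$
\Pi h=\rho^{-1}\int hF\,dv,\qquad h^\perp=h-\Pi h .
$$

The operator $\Pi$ is the orthogonal projection onto functions of $x$. The equation becomes

$$
\partial_th+Th=-h^\perp,\qquad \langle h_0,1\rangle=0. \tag{1}
$$

We prove, with an explicit constant $M$, that for all $\eta>0$ and $t\ge0$,

$$
\|h(t)\|^2\le(1+\eta)\,e^{-\lambda t}\,\|h_0\|^2,\qquad 
\lambda=\frac{\log(1+\min\{\eta,1\})}{16M^2}. \tag{2}
$$

**Theorem A (Maxwellian case; [1, Theorem 2.1]).** *Let $F=(2\pi)^{-d/2}e^{-|v|^2/2-V}$, where $V\in W^{2,\infty}_{\rm loc}$ and $\int e^{-V}dx=1$. Assume that, for some $\Lambda,c_0,c_1>0$:*

1. *$\int z^2e^{-V}\le\Lambda\int|\nabla z|^2e^{-V}$ for all $z\in H^1(e^{-V}dx)$ with $\int ze^{-V}=0$;*
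2. *$\Delta V\le\frac12|\nabla V|^2+c_0$;*
3. *$|\nabla^2V|_{\rm op}\le c_1(1+|\nabla V|)$.*

*Then (2) holds with*

$$
M=1+\sqrt\Lambda+\sqrt2\Big(4c_1\sqrt\Lambda+\sqrt{1+c_1(1+\sqrt{2c_0})\Lambda}\Big).
$$

These assumptions follow from (H1)–(H5) of [1]. Hypothesis (H6) is not used.

**Theorem B (fast diffusion case; compare [1, Theorem 2.2]).** *Let $k>d/2+1$, $V=(1+|x|^2)^\beta$ and $F=\omega\,(|v|^2/2+V)^{-k-1}$. Assume $\beta(2k+2-d)>d$, which is the condition for $F$ to be normalizable.*

- *If $\beta\ge1$, then (2) holds with the constant $M$ given in (9).*
- *If $\beta<1$, no estimate $\|h(t)\|^2\le Ce^{-\lambda t}\|h_0\|^2$ with $\lambda>0$ holds for all $f_0\ge0$.*

The range printed in [1] is $\min\{1,(d-4)/(2k-d-2)\}<\beta<\beta_0$, for some $\beta_0>1$. The proof sketched there assumes $\beta\ge1$, so "min" appears to be a misprint for "max". Theorem B shows that $\beta\ge1$ is necessary, and it removes the upper bound $\beta_0$.

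### Earlier proofs

There are three main routes to estimates of this kind.

**Modified entropy.** Following Hérau [3], Dolbeault, Mouhot and Schmeiser [1, 2] differentiate $\frac12\|h\|^2+\varepsilon\langle\mathsf Ah,h\rangle$, where

$$
\mathsf A=\big(1+(T\Pi)^*T\Pi\big)^{-1}(T\Pi)^*.
$$

They bound $\mathsf A$ and $T\mathsf A$, prove that $\mathsf AT\Pi$ is coercive on mean-zero functions of $x$, and bound $\mathsf AT(1-\Pi)$ through its adjoint and a weighted $H^2$ estimate. They then balance five terms by choosing small parameters. The $H^2$ estimate can be shortened using Bochner's identity and Villani's Lemma A.24 [4]; see [7, 11]. With that shortening, this is the simplest earlier proof of Theorem A known to me. Fan, Li and Lu [5] give a recent sharp version of the method for Langevin dynamics.

**Space-time Poincaré inequalities.** This method [6–9] keeps the usual norm. It requires solving a divergence equation in $(t,x)$, with boundary conditions in time and bounds on the derivatives of the solution.

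**Stationary estimates.** Bernard, Fathi, Levitt and Stoltz [11] bound the inverse of the generator directly. For a general semigroup, such a bound controls only time averages [10, 12]. Eberle and Lörler [10] obtain decay by proving the bound for two independent copies of the process and applying Wei's quantitative Gearhart–Prüss theorem.

### What is new

The simplification is Lemma 1. It deduces (2) directly from a stationary inequality on the original phase space. Together with the one-line identity (6), it replaces the operator $\mathsf A$, its four operator estimates and the balancing of parameters. To my knowledge, this proof of the theorems of [1] is new, as is the sharp range in Theorem B.

The ingredients have precedents. The pairing $\langle Rh,h\rangle$, where $R$ reverses velocities, appears in the spectral theory of Kramers–Fokker–Planck operators [13]. Sun [14] recently used it, with the velocity dissipation, for long-time derivative estimates for Langevin dynamics. Stationary inequalities like (P) below appear in [6, 11]. A Hessian estimate is still needed, and we prove it by the known Bochner–Villani argument. It takes two integrations by parts on a compactly supported function.

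## 2. The semigroup

Existence and uniqueness are assumed in [1]. We recall the standard construction to fix domains.

In both theorems, $\nabla V$ is locally Lipschitz and $V$ is bounded below. (In Theorem A, assumption 2 makes $e^{-V(x)+\sqrt{c_0}\,y}$ subharmonic on $\mathbb R^{d+1}$, so the mean value inequality gives $e^{-V}\le C\int e^{-V}$.) The Hamiltonian flow is therefore global, and it preserves $F\,dx\,dv$. Its generator $T$ is skew-adjoint, and $\operatorname{Dom}T$ contains every $C^1$ function $\psi$ with $\psi,T\psi\in L^2(F\,dx\,dv)$.

The bounded perturbation $G=-T-(1-\Pi)$ generates a semigroup $S_t$ that preserves the mean. The solution of (1) is $h(t)=S_th_0$, and

$$
\|h(t)\|^2+2\int_0^t\|h^\perp(s)\|^2ds=\|h_0\|^2. \tag{3}
$$

As for every strongly continuous semigroup, $\int_0^th\,ds$ lies in $\operatorname{Dom}G=\operatorname{Dom}T$, and $G\int_0^th\,ds=h(t)-h_0$.

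## 3. Decay from a stationary inequality

**Lemma 1.** *Suppose that $M\ge1$ and*

$$
\|g\|\le M\big(\|Tg\|+\|g^\perp\|\big)\qquad\text{for all mean-zero }g\in\operatorname{Dom}T. \tag{P}
$$

*Then (2) holds.*

**Proof.** Let $Rh(x,v)=h(x,-v)$. This is a self-adjoint isometry with $RTR=-T$ and $R\Pi=\Pi R=\Pi$. Hence $RGR=G^*$, so $RS_s=S_s^*R$. It follows that

$$
\langle Rh_0,h(2s)\rangle=\langle Rh(s),h(s)\rangle\ge\|\Pi h(s)\|^2-\|h^\perp(s)\|^2=\|h(s)\|^2-2\|h^\perp(s)\|^2. \tag{4}
$$

Normalize $\|h_0\|=1$ and put $g=\int_0^{2t}h(s)\,ds$. By (3), $\|h\|$ is nonincreasing and $\int_0^\infty\|h^\perp\|^2ds\le\frac12$. Integrating (4) over $[0,t]$ therefore gives

$$
t\,\|h(t)\|^2\le1+\tfrac12\|g\|.
$$

Cauchy–Schwarz gives $\|g^\perp\|\le\sqrt t$. Integrating (1) gives $Tg=h_0-h(2t)-g^\perp$, so $\|Tg\|\le2+\sqrt t$. By (P),

$$
t\,\|h(t)\|^2\le1+M(1+\sqrt t).
$$

At $\tau=16M^2$ this yields $\|h(\tau)\|^2\le\frac12$. Iterating, for $0<\eta\le1$ we get

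$$
\|h(t)\|^2\le2^{-\lfloor t/\tau\rfloor}\le(1+\eta)^{-\lfloor t/\tau\rfloor}\le(1+\eta)^{1-t/\tau}.
$$

This is (2). The case $\eta>1$ follows from the case $\eta=1$. ∎

## 4. The stationary inequality

We prove (P) by duality. Let $\sigma=1$ for Theorem A and $\sigma=1+|x|^2$ for Theorem B. For $\phi\in C_c^\infty(\mathbb R^d)$, define the mean-zero function

$$
\mathcal L\phi=\rho^{-1}\operatorname{div}(\sigma\rho\nabla\phi).
$$

**Lemma 2.** *Suppose that for each $\phi\in C_c^\infty(\mathbb R^d)$ there is $\psi\in\operatorname{Dom}T$ with*

$$
\Pi T\psi=\mathcal L\phi,\qquad\|\psi\|\le a\|\mathcal L\phi\|,\qquad\|(T\psi)^\perp\|\le b\|\mathcal L\phi\|, \tag{5}
$$

*where $a,b$ do not depend on $\phi$. Then (P) holds with $M=1+a+b$.*

**Proof.** Since $T$ is skew-adjoint,

$$
\langle\Pi g,\mathcal L\phi\rangle=-\langle Tg,\psi\rangle-\langle g^\perp,(T\psi)^\perp\rangle\le\big(a\|Tg\|+b\|g^\perp\|\big)\|\mathcal L\phi\|. \tag{6}
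$$

The functions $\mathcal L\phi$ are dense among the mean-zero functions in $L^2(\rho\,dx)$. Hence $\|\Pi g\|\le a\|Tg\|+b\|g^\perp\|$, which gives (P).

The density is classical, and we include its proof. Let $z\in L^2(\rho\,dx)$ be orthogonal to every $\mathcal L\phi$. Put $w=\sigma\rho$, a positive $C^1$ function. Then $\Delta(wz)=\operatorname{div}(z\nabla w)\in H^{-1}_{\rm loc}$. By local regularity for $\Delta$, the function $wz$ lies in $H^1_{\rm loc}$, and hence so does $z$.

Thus $\operatorname{div}(w\nabla z)=0$ weakly. Test this against $\chi_n^2z$, where $\chi_n=\chi(\cdot/n)$ and $\chi\in C_c^\infty$ equals 1 on the unit ball. Since $\sigma|\nabla\chi_n|^2$ is bounded uniformly in $n$, Cauchy–Schwarz gives

$$
\int\chi_n^2|\nabla z|^2w\le4\int z^2|\nabla\chi_n|^2w\le C\int_{|x|\ge n}z^2\rho\longrightarrow0.
$$

So $z$ is constant. ∎

Below, matrices carry the Hilbert–Schmidt norm. We repeatedly use that, for nonnegative numbers, $y^2\le\alpha_1y+\alpha_2^2$ implies $y\le\alpha_1+\alpha_2$.

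### Proof of Theorem A

Here $\rho=e^{-V}$. Fix $\phi\in C_c^\infty$ and write

$$
X=\nabla\phi,\qquad u=\mathcal L\phi=\Delta\phi-\nabla V\cdot X,
$$

$$
N=\|X\|,\qquad A=\|\nabla^2\phi\|,\qquad J=\big\||\nabla V|\,X\big\|.
$$

Take $\psi=v\cdot X$, so that $T\psi=v\cdot(\nabla^2\phi)v-\nabla V\cdot X$. For a symmetric matrix $H$ and a standard Gaussian $v$, the variable $v\cdot Hv$ has mean $\operatorname{tr}H$ and variance $2|H|^2$. Therefore

$$
\Pi T\psi=u,\qquad\|\psi\|=N,\qquad\|(T\psi)^\perp\|=\sqrt2\,A.
$$

It remains to bound $N$ and $A$ by $\|u\|$.

Let $\bar\phi=\int\phi\rho$. Assumption 1 gives $N^2=-\langle u,\phi-\bar\phi\rangle\le\sqrt\Lambda\,\|u\|N$. Hence

$$
N\le\sqrt\Lambda\,\|u\|.
$$

Integrating by parts with $\rho\nabla V=-\nabla\rho$ and using assumption 2,

$$
J^2=\int\big(\Delta V\,|X|^2+\nabla V\cdot\nabla|X|^2\big)\rho\le\tfrac12J^2+c_0N^2+2AJ.
$$

Hence $J\le4A+\sqrt{2c_0}\,N$.

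The function $u$ is Lipschitz with compact support, and $\partial_iu=\mathcal LX_i-(\nabla^2V\,X)_i$. This gives Bochner's identity

$$
\|u\|^2=-\langle\nabla u,X\rangle=A^2+\langle\nabla^2V\,X,X\rangle. \tag{7}
$$

By assumption 3,

$$
A^2\le\|u\|^2+c_1N(N+J)\le4c_1NA+\|u\|^2+c_1(1+\sqrt{2c_0})N^2.
$$

Thus (5) holds with

$$
a=\sqrt\Lambda,\qquad b=\sqrt2\Big(4c_1\sqrt\Lambda+\sqrt{1+c_1(1+\sqrt{2c_0})\Lambda}\Big).
$$

Lemmas 2 and 1 complete the proof. ∎

## 5. Proof of Theorem B

Put

$$
\sigma=1+|x|^2,\qquad q=k+1-\tfrac d2>2,\qquad m=\beta q,\qquad\delta=2m-d>0.
$$

For fixed $x$, the variable $y=|v|^2/(2V)$ has density proportional to $y^{d/2-1}(1+y)^{-d/2-q}$. Beta integrals give $\rho=\omega_0V^{-q}=\omega_0\sigma^{-m}$ for a constant $\omega_0$, and

$$
\Pi(v\otimes v)=\Theta I,\qquad\Pi|v|^4=\kappa\Theta^2,\qquad\text{where}\quad\Theta=\frac V{q-1},\quad\kappa=d(d+2)\frac{q-1}{q-2}.
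$$

In particular, $\nabla(\Theta\rho)=-\rho\nabla V$.

### Decay for $\beta\ge1$

Here $m\ge q>2$. Fix $\phi\in C_c^\infty$ and write

$$
X=\nabla\phi,\qquad u=\mathcal L\phi=\sigma\Delta\phi-2(m-1)\,x\cdot X,
$$

$$
N=\|\sqrt\sigma X\|,\qquad A=\|\sigma\nabla^2\phi\|.
$$

**The test function.** Take $\psi=v\cdot Y$ with $Y=\sigma X/\Theta$. Then $T\psi=v\cdot(\nabla Y)v-\nabla V\cdot Y$, so

$$
\Pi T\psi=\Theta\operatorname{div}Y-\nabla V\cdot Y=\rho^{-1}\operatorname{div}(\Theta\rho Y)=u.
$$

Since $\beta\ge1$, we have $\sigma/\Theta\le q-1$. Also $\Theta\nabla Y=\sigma\nabla^2\phi-2(\beta-1)X\otimes x$. Hence

$$
\|\psi\|\le\sqrt{q-1}\,N,\qquad
\|(T\psi)^\perp\|\le\|v\cdot(\nabla Y)v\|\le\sqrt\kappa\,\big(A+2(\beta-1)N\big). \tag{8}
$$

**Bound on $A$.** Let $E=\|\sigma\Delta\phi\|$. The formula for $u$ gives $E\le\|u\|+2(m-1)N$. Integrate the identity

$$
|\nabla^2\phi|^2-(\Delta\phi)^2=\operatorname{div}\big((\nabla^2\phi)X-(\Delta\phi)X\big)
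$$

against $\sigma^2\rho$, whose gradient is $-2(m-2)\sigma\rho\,x$. This gives $A^2-E^2\le2(m-2)N(A+E)$. Therefore

$$
A\le E+2(m-2)N\le\|u\|+4mN.
$$

**Bound on $N$.** We prove the Hardy–Poincaré inequality quoted in [1] by the usual reduction to a ball. Let $B$ be the ball centered at 0 with radius $r=\sqrt{4m/\delta}$. Let $z$ be $\phi$ minus its Lebesgue average over $B$.

The classical Poincaré inequality on $B$ reads $\int_Bz^2dx\le r^2\int_B|X|^2dx$; by [15] it even holds with constant $(2r/\pi)^2$. It implies

$$
\int_Bz^2\rho\le r^2(1+r^2)^mN^2.
$$

Now integrate $\operatorname{div}(x\rho)=(2m/\sigma-\delta)\rho$ against $z^2$. There is no term at infinity, because $z$ is bounded and $2m>d$. Since $2m/\sigma\le\delta/2$ outside $B$,

$$
\delta\|z\|^2=\int\frac{2m}\sigma z^2\rho+2\int z\,(x\cdot X)\rho
\le\frac\delta2\|z\|^2+2mr^2(1+r^2)^mN^2+2\|z\|N.
$$

Thus

$$
\|z\|\le KN,\qquad K=\frac4\delta+r^2(1+r^2)^{m/2}.
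$$

As $N^2=-\langle u,z\rangle$, we conclude that $N\le K\|u\|$.

**Conclusion.** Insert the two bounds into (8) and use $2\beta<m$. Then (5) holds with $a=\sqrt{q-1}\,K$ and $b=\sqrt\kappa\,(1+5mK)$. Lemmas 2 and 1 give (2) with

$$
M=1+\sqrt{q-1}\,K+\sqrt\kappa\,(1+5mK). \tag{9}
$$

### Failure for $\beta<1$

Choose a nonzero, smooth, odd function $\zeta$ supported in $\{1\le|x|\le2\}$, with $|\zeta|\le1$. Put $g_n(x)=\zeta(x/n)$. Then $F(1+g_n)$ is a probability density, and $g_n^\perp=0$.

On the annulus $n\le|x|\le2n$, we have $\rho\asymp n^{-2m}$ and $\Theta\asymp n^{2\beta}$. Therefore

$$
\|Gg_n\|^2=\int\Theta|\nabla g_n|^2\rho\le Cn^{2\beta-2}\|g_n\|^2.
$$

Since $\|S_tg_n-g_n\|\le t\|Gg_n\|$, the ratio $\|S_tg_n\|/\|g_n\|$ tends to 1 for every fixed $t$. This excludes any uniform decay estimate. ∎

## 6. Two remarks

**Inequality (P) is also necessary.** Suppose that $\|h(t)\|^2\le Ce^{-\lambda t}\|h_0\|^2$ for all solutions of (1). For mean-zero $g\in\operatorname{Dom}T$, we then have $g=\int_0^\infty S_t(Tg+g^\perp)\,dt$. This gives (P) with $M=\max\{1,2\sqrt C/\lambda\}$. Exponential decay is thus equivalent to (P).

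**The proof retains the sharp scaling.** Replace the right side of (1) by $-\gamma h^\perp$. Rescaling time replaces $T$ by $T/\gamma$, and hence $a$ by $\gamma a$ in (5). For $\eta=1$ the rate becomes

$$
\lambda=\frac{\gamma\log2}{16(1+\gamma a+b)^2}.
$$

If $V$ in Theorem A is convex, (7) allows $b=\sqrt2$. The choice $\gamma=\Lambda^{-1/2}$ then gives a universal multiple of $\Lambda^{-1/2}$, the order obtained in [8] by the space-time method.
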